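\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\height}{height}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\bar{x}}
\newcommand{\ba}{\bar{a}}
\newcommand{\bu}{\bar{u}}
\newcommand{\bv}{\bar{v}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mO}{\mathcal{O}}

\newtheorem{prop}{Proposition}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{axiom}[prop]{Axiom}
\newtheorem{fact}[prop]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\title{A Strong Nullstellensatz for Zilber's Pseudoexponentiation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
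\maketitle

\begin{abstract}
\noindent Henson and Rubel showed that a complex exponential polynomial without zeros is an exponential, and the same is known in Zilber's field. We strengthen this by determining, in Zilber's field, all exponential polynomials that vanish on the zeros of a given one. For an irreducible $f$ they form the exponential ideal generated by $f$. Only the existential closedness axiom is needed, and Schanuel's conjecture is not used. We prove the same statement over $\C$, unconditionally, unless $f$ comes from a transcendental exponential polynomial in one variable by substitution. We also give a Nullstellensatz for nonsingular systems which is equivalent to the axiom.
\end{abstract}

\section{Introduction}

Zilber \cite{Zilber} conjectured that his pseudoexponential field of cardinality continuum is isomorphic to the complex exponential field. An early test of the conjecture was the theorem of Henson and Rubel \cite{HR} that a complex exponential polynomial with no zeros has the form $\exp(g)$. Shkop \cite{Shkop} and D'Aquino, Macintyre and Terzo \cite{DMT} proved that this also holds in Zilber's field.

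That theorem is a weak Nullstellensatz for one equation: it says when the zero set is empty. Our aim is the strong Nullstellensatz, which says exactly what vanishes on the zero set. Ordinary ideals are too small for this purpose. For instance, $e^{e^x}-x$ vanishes wherever $e^x-x$ does, but none of its powers is divisible by $e^x-x$. An ideal $I$ is an \emph{E-ideal} if $\exp(g)-1\in I$ whenever $g\in I$, and we write $(f)^E$ for the smallest E-ideal containing $f$. The remaining terms are defined below.

\begin{theorem}\label{main}
Let $K$ be an ELA-field satisfying Axiom~\ref{EC}, for example Zilber's field, and let $R=K[x_1,\dots,x_n]^E$ be the ring of exponential polynomials.
\begin{enumerate}
\item[(a)] If $f\in R$ is irreducible, then $(f)^E$ is prime, and $q\in R$ vanishes at every zero of $f$ in $K^n$ if and only if $q\in (f)^E$.
\item[(b)] For any $p,q\in R$ with $p\neq0$, the following are equivalent:
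\begin{enumerate}
\item[(i)] $q$ vanishes at every zero of $p$ in $K^n$;
\item[(ii)] $q$ vanishes at every zero of $p$ in every kernel-preserving extension of $K$;
\item[(iii)] $q\in(f)^E$ for every irreducible $f$ such that $p\in(f)^E$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Every $p$ not of the form $\exp(g)$ lies in $(f)^E$ for some irreducible $f$ (Lemma~\ref{descent}). So the theorem of \cite{Shkop,DMT} is the case $q=1$.

Axiom~\ref{EC} is not known for $\C$. We can nevertheless prove part (a) there, apart from one explicit family. Call $f\in\C[\x]^E$ \emph{composite} if $f=e^gP(h)$, where $g,h\in\C[\x]^E$ and $P\in\C[z]^E$ is not a unit times a polynomial.

\begin{theorem}\label{complex}
Let $f\in\C[x_1,\dots,x_n]^E$ be irreducible and not composite. For $q\in\C[x_1,\dots,x_n]^E$ the following are equivalent: $q$ vanishes at every zero of $f$ in $\C^n$; the quotient $q/f$ is entire; $q\in(f)^E$.
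\end{theorem}

The composite case contains every irreducible $f$ in one variable that is not linear up to a unit. We do not settle it. In that case we obtain the conclusion only for those $q$ that are built from the same exponentials as $f$ (Proposition~\ref{nevanlinna}).

The equivalence of (i) and (ii) fails for two equations (Example~\ref{sharp}). It does extend to nonsingular solutions of any number of equations, and in that form its hypothesis cannot be weakened.

\begin{theorem}\label{systems}
An ELA-field $K$ satisfies Axiom~\ref{EC} if and only if every system
\[p_1=\dots=p_r=0,\qquad q\neq0,\qquad \rank(\partial p_j/\partial x_i)=r,\]
with $p_1,\dots,p_r,q$ exponential polynomials over $K$, that has a solution in a kernel-preserving extension of $K$ has a solution in $K$.
\end{theorem}

Kirby \cite[Section 8]{Kirby} showed that the Henson--Rubel property does not characterize strongly exponentially-algebraically closed fields. Point and Regnault \cite{PR} proved a Nullstellensatz in which the zeros are taken in arbitrary partial exponential extensions. They also discuss Terzo's question of whether $(f)^E$ is prime, and Lemma~\ref{reduction} is close to their method of extending ideals. Haykazyan and Kirby \cite{HK} characterized the fields in which every system solvable in some extension is solvable. Over $\C$, division theorems for exponential polynomials with linear exponents go back to Ritt \cite{Ritt} and, in several variables, to Berenstein and Dostal \cite{BD}. Guo \cite{Guo} and Levin and Wang \cite{LW} allow coefficients of small growth. In Theorem~\ref{complex} exponentials may be iterated, and $q$ may grow much faster than $f$.

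\begin{defn}
An \emph{E-field} is a field $K$ of characteristic $0$ with a homomorphism $\exp:(K,+)\to(K^*,\cdot)$. It is an \emph{ELA-field} if it is algebraically closed and $\exp$ is onto. An E-field extension of $K$ is \emph{kernel-preserving} if the kernel of its exponential map is contained in $K$.
\end{defn}

Put $G_N=K^N\times(K^*)^N$. Let $V\subseteq G_N$ be an irreducible variety with generic point $(\bu,\bv)$ over $K$. It is \emph{free} if $\sum m_iu_i\notin K$ and $\prod v_i^{m_i}\notin K$ for all nonzero $\bar m\in\Z^N$. It is \emph{rotund} if, for every integer matrix $(m_{ji})$ of rank $r$, the elements $\sum_i m_{ji}u_i$ and $\prod_i v_i^{m_{ji}}$ have transcendence degree at least $r$ over $K$. An \emph{exponential point} is a point of the form $(\ba,\exp(\ba))$.

\begin{axiom}\label{EC}
Every irreducible, free and rotund variety $V\subseteq G_N$ has an exponential point in $K$.
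\end{axiom}

The proof of Theorem~\ref{main} has three steps.
\begin{enumerate}
\item We reduce from an arbitrary $p$ to an irreducible $f$.
\item Modulo $(f)^E$, we rewrite $q$ using only exponents that stay linearly independent modulo $f$ and the constants.
\item As in \cite{Shkop,DMT}, we attach a variety to these exponents. We show that it is free and rotund, and find an exponential point on it at which $q\neq0$.
\end{enumerate}
For Theorem~\ref{complex}, the last step is replaced by Nevanlinna theory and a theorem of Ax.

\section{Constructing Decompositions}

Let $K$ be an ELA-field and $R=K[\x]^E$. We recall the structure of $R$ from \cite{vdD}. There is a $\Q$-subspace $A$ with $R=K\oplus A$ such that $R$ is the group ring $\bigoplus_{a\in A}K[\x]e^a$. The \emph{exponents} of $g\in R$ are the $a\in A$ whose coefficient in $g$ is nonzero. For a subgroup $\Gamma\subseteq A$ put $R_\Gamma=K[\x][e^\Gamma]$. The ring $R$ is the union of the rings $R^{(0)}=K[\x]$ and $R^{(k+1)}=R_{A\cap R^{(k)}}$, and $\height(g)$ is the least $k$ with $g\in R^{(k)}$. Thus the nonzero exponents of $g$ have smaller height than $g$.

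The ring $R$ is a domain whose units are the elements $\exp(g)$. It is free over $R_\Gamma$ on a basis containing $1$, so $fR\cap R_\Gamma=fR_\Gamma$ for $f\in R_\Gamma$. Every finite subset of $R$ lies in some $R_\Gamma$ with $\Gamma$ finitely generated, and such a ring is factorial. Hence irreducible elements of $R$ are prime.

We call $f$ \emph{normalized} if $0$ is one of its exponents. Any $f\neq0$ can be normalized by multiplying it by a unit. A \emph{subspace} will mean a $\Q$-subspace of $A$. Given a subspace $U$, the ring $R$ is graded by $A/U$. We call the nonzero homogeneous components of $g$ its \emph{$U$-pieces}. They have the form $be^s$ with $b\in R_U$.

\begin{lemma}\label{divisors}
Let $f$ be normalized and let $U$ be a subspace. If $f$ divides a nonzero element of $R_U$, then $f\in R_U$. If $f$ divides a nonzero element of $K[e^U]$, then $f\in K[e^U]$.
\end{lemma}
\begin{proof}
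The group $A/U$ can be ordered, so divisors of a nonzero homogeneous element are homogeneous. A normalized homogeneous element lies in $R_U$. For the second statement, compare degrees in $\x$ as well.
\end{proof}

\begin{defn}
A subspace $U$ is \emph{closed} if $U\subseteq R_U$. For $g\in R$, let $B(g)$ be the smallest closed subspace with $g\in R_{B(g)}$. For a subspace $U$, let $U^-=\sum_{g\in U}B(g)$, the smallest closed subspace with $U\subseteq R_{U^-}$.
\end{defn}

Sums and intersections of closed subspaces are closed, so these notions make sense. By induction on height, $B(g)$ is finite-dimensional and its nonzero elements have smaller height than $g$. Hence $U^-\subsetneq U$ if $U\neq0$ is closed and finite-dimensional. Every subspace between $U^-$ and a closed $U$ is closed, and this gives the following observation.
\begin{equation}\label{span}
\parbox{0.85\textwidth}{If $U$ is the smallest closed subspace with $\Sigma\subseteq R_U$, then $U$ is spanned by $U^-$ and the exponents of the elements of $\Sigma$.}
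\end{equation}

Suppose that $U$ is closed and finite-dimensional and that $\Sigma\subseteq R_U$ is finite. Choose a basis of $U$ along the chain $U\supseteq U^-\supseteq U^{--}\supseteq\cdots$, starting from the bottom, and divide it by a suitable integer. We obtain a basis $t_1,\dots,t_N$ with
\[t_i\in K[\x,e^{\pm t_1},\dots,e^{\pm t_{i-1}}],\qquad \Sigma\subseteq K[\x,e^{\pm t_1},\dots,e^{\pm t_N}].\]
We call it a \emph{decomposition} of $\Sigma$ in $U$. It plays the role of the refined decompositions of \cite{Shkop}.

\section{Factorization and Freeness}

The next lemma is a form of Ritt's factorization theorem; see \cite{DT}. We include a short proof.

\begin{lemma}\label{ritt}
Every nonzero $p\in R$ is a unit times a finite product of irreducible elements and of binomials $e^g-c$, where $c\in K^*$, $0\neq g\in A$ and $\height(g)<\height(p)$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the group generated by the exponents of $p$. It suffices to factor each prime factor $\phi$ of $p$ in $R_\Lambda$. Put $L=\Frac(R_\Lambda/\phi R_\Lambda)$. Suppose that $\phi$ divides some $e^g-c$ with $0\neq g\in\Lambda$ and $c\in K$. By Lemma~\ref{divisors}, $\phi$ is a unit times a polynomial in one $e^{g'}$ with $g'\in\Q g$, and so it splits into binomials.

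Otherwise $\lambda\mapsto e^\lambda$ embeds $\Lambda$ in $L^*/K^*$. This group is free abelian, because it embeds in the divisor group of a normal projective model of $L$. So $\Lambda$ has finite index $j$ in its saturation. The extension $R_\Lambda\subseteq R_{\Lambda/m}$ is finite \'etale. By Kummer theory, the number of prime factors of $\phi$ in $R_{\Lambda/m}$ is the order of the kernel of $\Lambda/m\Lambda\to L^*/(L^*)^m$, which is at most $j$. Choose $m$ to maximize this number. The factors then stay irreducible in $R_{\Q\Lambda}$, and hence in $R$ by Lemma~\ref{divisors}.
\end{proof}

\begin{lemma}\label{descent}
Let $0\neq p\in R$. If $p$ is not a unit, then $p\in(f)^E$ for some irreducible $f$. If $\ba$ is a zero of $p$ in a kernel-preserving extension of $K$, then $f$ can be chosen with $f(\ba)=0$.
\end{lemma}
\begin{proof}
We induct on height, using Lemma~\ref{ritt}. If $e^g-c$ is one of the binomial factors of $p$ and $b\in K$ satisfies $\exp(b)=c$, then $p\in(g-b)^E$, and $g-b$ is nonzero and of smaller height than $p$.

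For the first statement, we are done if $p$ has an irreducible factor. Otherwise take a binomial factor. The kernel of $\exp$ is nontrivial and $g-b$ is a unit for at most one $b$, so we can choose $b$ with $g-b$ not a unit and apply induction.

For the second, we are done if an irreducible factor vanishes at $\ba$. Otherwise $\exp(g(\ba))=c$ for some binomial factor. Since $c$ has a logarithm in $K$ and the kernel is preserved, $b=g(\ba)$ lies in $K$. Apply induction to $g-b$.
\end{proof}

From now until the end of Section~\ref{sec:complex}, $f$ is normalized and irreducible, and $B=B(f)$.

\begin{defn}
A closed subspace $U\supseteq B$ is \emph{admissible} if no nonzero element of $U$ is congruent modulo $fR$ to an element of $K$.
\end{defn}

\begin{lemma}\label{admissible}
If $B\neq0$, then $f$ divides no nonzero element of $R_{B^-}$. In all cases $B$ is admissible.
\end{lemma}
\begin{proof}
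If $f$ divided such an element, Lemma~\ref{divisors} would give $f\in R_{B^-}$, and so $B\subseteq B^-$. The second statement follows because $K+B\subseteq R_{B^-}$.
\end{proof}

\begin{lemma}\label{reduction}
Let $I$ be an E-ideal containing $f$. Suppose that $I\cap R_U=fR_U$ for every finite-dimensional admissible $U$. Then $I=(f)^E$, and $I$ is prime.
\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal admissible subspace $M$. We claim that $R=R_M+(f)^E$. The right side is a subring containing $K[\x]$, so we need only show that it is closed under $\exp$. For this it is enough that it contain $e^g$ for each $g\in A\cap R_M$. This is clear if $g\in M$. Otherwise $M+\Q g$ is closed and, by maximality, not admissible. As $M$ is admissible, we get $g\equiv m+c \pmod{fR}$ with $m\in M$ and $c\in K$. Hence $e^g\equiv\exp(c)e^m\pmod{(f)^E}$, which proves the claim.

Each $q\in R_M$ lies in $R_U$ for the admissible subspace $U=B+B(q)\subseteq M$. So $I\cap R_M=fR_M$. With the claim, this shows that $I=(f)^E$ and that $R/I\cong R_M/fR_M$ is a domain.
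\end{proof}

\section{Rotundity and the Proof of Theorem~\ref{main}}

In this section $K$ satisfies Axiom~\ref{EC}. The first lemma is the well-known application of the Rabinowitsch trick to this axiom.

\begin{lemma}\label{dense}
Exponential points are Zariski dense in every irreducible, free and rotund variety $V\subseteq G_N$.
\end{lemma}
\begin{proof}
Let $\phi$ be a nonconstant regular function on $V$ and let $(\bu,\bv)$ be the generic point. Choose $k\geq1$ so that $u'=\phi^{-k}$ is not in the $K$-span of $1,u_1,\dots,u_N$, and let $v'$ be transcendental over $K(V)$. The locus $V'\subseteq G_{N+1}$ of $(\bu,u',\bv,v')$ is free.

It is also rotund. Rotundity for a matrix depends only on its rational row space, so we may assume that at most one row has a nonzero last entry. The other rows are handled by the rotundity of $V$, and that row contributes a monomial transcendental over $K(V)$. An exponential point of $V'$ projects to an exponential point of $V$ at which $\phi\neq0$.
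\end{proof}

\begin{prop}\label{point}
Let $U$ be finite-dimensional and admissible, and let $q\in R_U\setminus fR$. Then there is $\ba\in K^n$ with $f(\ba)=0$ and $q(\ba)\neq0$.
\end{prop}
\begin{proof}
Let $t_1,\dots,t_N$ be a decomposition of $\{f,q\}$ in $U$. Put $\mO=K[\x,e^{\pm t_1},\dots,e^{\pm t_N}]$. Let $V\subseteq G_N$ be the locus over $K$ of the image of $(\bar t,e^{\bar t})$ in the domain $\mO/f\mO$.

We first check that $V$ is free. The additive condition is admissibility. If the multiplicative condition failed, $f$ would divide some $e^g-c$ with $0\neq g\in A$. By Lemma~\ref{divisors}, $f$ would then be a unit times a product of binomials $e^{g'}-c'$. This is impossible, since such a binomial factors as $(e^{g'/2}-\sqrt{c'})(e^{g'/2}+\sqrt{c'})$.

For rotundity, let $Y\subseteq U$ be a subspace of dimension $r\geq1$. We must show that the image of $K[Y,e^Y]$ in $R/fR$ has transcendence degree at least $r$. This is clear if $K[e^Y]$ embeds in $R/fR$. Otherwise $f\in K[e^Y]$ by Lemma~\ref{divisors}. Let $h$ be a nonzero element of $Y$ of least height. The span of its exponents meets $Y$ trivially, so $h\in R_{Y'}$ for some complement $Y'$ of $Y$ in $A$. Now
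\[R/fR\;\cong\;\big(K[e^Y]/fK[e^Y]\big)\otimes_K R_{Y'}.\]
The first factor has transcendence degree $r-1$, and the nonconstant element $h$ of the second factor is transcendental over it. So $V$ is rotund.

The morphism $\operatorname{Spec}(\mO/f\mO)\to V$ is dominant. By Chevalley's theorem, the image of the open set $q\neq0$ contains a nonempty open subset of $V$. Lemma~\ref{dense} therefore gives a $K$-algebra homomorphism $\sigma:\mO\to K$ with
\[\sigma(f)=0,\qquad\sigma(q)\neq0,\qquad\sigma(e^{t_i})=\exp(\sigma(t_i))\quad(1\leq i\leq N).\]
Put $\ba=\sigma(\x)$. By induction on $i$ we have $\sigma(t_i)=t_i(\ba)$, so $\sigma$ is evaluation at $\ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The exponential polynomials that vanish at every zero of $f$ form an E-ideal containing $f$. By Proposition~\ref{point} it satisfies the hypothesis of Lemma~\ref{reduction}. This proves (a).

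In (b), (ii) trivially implies (i). Assume (i), and suppose that $p\in(f)^E$ with $f$ irreducible. Every zero of $f$ is a zero of $p$, hence of $q$, so $q\in(f)^E$ by (a). Thus (i) implies (iii). Finally, assume (iii) and let $\ba$ be a zero of $p$ in a kernel-preserving extension. Take $f$ as in Lemma~\ref{descent}. All of $(f)^E$ vanishes at $\ba$, so $q(\ba)=0$.
\end{proof}

\begin{cor}
Two irreducible exponential polynomials with the same zeros in $K^n$ differ by a factor $\exp(g)$.
\end{cor}
\begin{proof}
Call them $f$ and $f_1$, normalize both, and put $U=B(f)+B(f_1)$. If $U=0$, use Hilbert's Nullstellensatz. Otherwise one of them, say $f$, is not in $R_{U^-}$. By Lemma~\ref{divisors}, $U$ is admissible for $f$. Proposition~\ref{point} now shows that $f$ divides $f_1$.
\end{proof}

\section{Complex Exponentiation}\label{sec:complex}

In this section $K=\C$ and Axiom~\ref{EC} is not assumed. Recall that $R$ embeds in the ring of entire functions on $\C^n$ \cite{vdD,HR}.

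We use the standard functions $T$, $N$ and $\overline N$ of Nevanlinna theory, the first main theorem and the lemma on the logarithmic derivative \cite{Hayman}. All estimates are for $r\to\infty$ outside a set of finite measure. We also use the standard fact that, for a nonconstant entire function $g$, the function $g$ and each of its derivatives have characteristic $o(T(r,e^g))$.

The count of common zeros in the next proof is of the kind found in \cite{CZ,NWY,LW}, and the device for handling nonconstant coefficients is due to Steinmetz \cite{Steinmetz}.

\begin{prop}\label{nevanlinna}
If $q\in R_B\setminus fR$, then there is $\ba\in\C^n$ with $f(\ba)=0$ and $q(\ba)\neq0$.
\end{prop}
\begin{proof}
For $B=0$ this is Hilbert's Nullstellensatz, so let $B\neq0$. Choose $t_1,\dots,t_m\in B$, forming a basis of $B/B^-$, such that $f$ and $q$ are Laurent polynomials over $R_{B^-}$ in the $u_i=e^{t_i}$. By Lemma~\ref{admissible}, $f$ remains prime, and does not divide $q$, in the Laurent polynomial ring over $k=\Frac(R_{B^-})$. Multiplying $f$ and $q$ by monomials, we get $\tilde f,\tilde q\in R_{B^-}[\bu]$ that are coprime in $k[\bu]$. Let $d_1$ and $d_2$ be their degrees.

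For $d\geq d_1+d_2$ put $H_d=\binom{d+m}{m}$. By coprimality, the polynomials $\bu^\alpha\tilde f$ and $\bu^\alpha\tilde q$ of degree at most $d$ span a $k$-space of dimension
\[H'_d=H_{d-d_1}+H_{d-d_2}-H_{d-d_1-d_2}=H_d\,\big(1-O(d^{-2})\big).\]
Choose a basis $F_{d,1},\dots,F_{d,H'_d}$ from among them, and a nonzero maximal minor of its coefficient matrix.

Now restrict everything to an affine line, with coordinate $z$, such that:
\begin{itemize}
\item no nonzero element of $B$ is constant on it;
\item none of the chosen minors vanishes identically on it;
\item no nonzero coefficient in $\C[\x]$ of $f$, or of an element of $B$, vanishes identically on it.
\end{itemize}
These are countably many conditions, each excluding a proper analytic set of parametrized lines, so such a line exists. By the first condition and the embedding of $\C[z]^E$ in the entire functions, the $e^s$ with $s\in B$ are linearly independent over $\C(z)$ on the line.

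For closed $U\subseteq B$, let $\mF_U$ be the field generated by the restrictions of the elements of $R_U$. It is stable under $d/dz$. Let $\tau_U$ be $\log r$ plus the sum of the $T(r,e^s)$ over a basis of $U$. Every element of $\mF_U$ has characteristic $O(\tau_U)$.

Suppose that $g$ is $f$ or a nonzero element of $B$, that $g\in R_U$, and that its $U^-$-pieces are $g_1,\dots,g_\nu$. These are linearly independent on the line, and $g_j^{(l)}/g_j\in\mF_{U^-}$. Their Wronskian is nonzero, so Cramer's rule gives
\begin{equation}\label{cramer}
g_j=\sum_{l<\nu}c_{jl}\,g^{(l)},\qquad c_{jl}\in\mF_{U^-}.
\end{equation}

\emph{Step 1: $\tau_{U^-}=o(\tau_U)$ for every nonzero closed $U\subseteq B$.} We induct on $\dim U$. Put $X=U^-$. The claim is clear if $X=0$. Otherwise apply \eqref{cramer}, with $X$ in place of $U$, to each $g$ in a basis of $U$. If $be^s$ is an $X^-$-piece of $g$, we get
\[T(r,e^s)=o(T(r,e^g))+O(\tau_{X^-}).\]
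By \eqref{span}, these $s$ span $X$ modulo $X^-$. By induction $\tau_{X^-}=o(\tau_X)$. Hence $\tau_X=o(\tau_U)+o(\tau_X)$, as required.

Put $\tau=\sum_iT(r,u_i)$. By Step 1, $\tau_B=O(\tau)$, and all elements of $\mF_{B^-}$ have characteristic $o(\tau)$.

\emph{Step 2: $\overline N(r,1/f)\geq c\tau$ for some $c>0$.} Let $f_1,\dots,f_\nu$ be the $B^-$-pieces of $f$, with $f_1\in R_{B^-}$. The lemma on the logarithmic derivative gives
\[T(r,f^{(l)}/f)\leq l\,\overline N(r,1/f)+o(\tau).\]
By \eqref{cramer}, each $f_j/f$, and hence each $f_j/f_1$, has characteristic $O(\overline N(r,1/f))+o(\tau)$. The exponents of $f$ span $B$ modulo $B^-$ by \eqref{span}. Therefore $\tau=O(\overline N(r,1/f))+o(\tau)$.

\emph{Step 3: common zeros.} Fix a large $d$. Let $\mathcal L_s$ be the $\C$-span, on the line, of all products of at most $s$ coefficients of $\tilde f$ and $\tilde q$. Its dimension $l_s$ grows at most polynomially, so we can choose $s$ with $l_{s+1}\leq(1+d^{-2})l_s$.

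Consider the $\mu=H'_dl_s$ functions $\beta F_{d,j}$, where $\beta$ runs over a basis of $\mathcal L_s$. They are linearly independent over $\C$, because the $F_{d,j}$ are linearly independent over $\mF_{B^-}$. So their Wronskian $W$ is nonzero. They lie in the $\C$-span of the $\mu'=H_dl_{s+1}$ functions $\gamma\bu^\alpha$, where $|\alpha|\leq d$ and $\gamma$ runs over a basis of $\mathcal L_{s+1}$. Here $\mu'-\mu=O(\mu/d^2)$, with a constant independent of $d$.

By the Cauchy--Binet formula, $W$ is a $\C$-linear combination of Wronskians of $\mu$ of the functions $\gamma\bu^\alpha$. Each of these is the product of the corresponding monomials $\bu^\alpha$ times an entire function in $\mF_{B^-}$. Divide $W$ by the product of all $\mu'$ monomials, which has no zeros. The result is a polynomial in the $u_i^{-1}$, of degree at most $d(\mu'-\mu)$, whose coefficients are entire and of characteristic $o(\tau)$. Thus
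\[N(r,1/W)\leq d(\mu'-\mu)\tau+o(\tau).\]
At a common zero of $f$ and $q$, all the $\beta F_{d,j}$ vanish, so $W$ vanishes to order at least $\mu$. If every zero of $f$ on the line were a zero of $q$, we would get $\overline N(r,1/f)\leq O(1/d)\tau+o(\tau)$. For large $d$ this contradicts Step 2.
\end{proof}

To pass from $R_B$ to $R$ we need the following form of Ax's theorem.

\begin{fact}[{\cite[Theorem 3]{Ax}}]\label{ax}
Let $L$ be a field of characteristic $0$, and let $\mathcal D$ be a set of derivations of $L$ with field of constants $C$, whose $L$-span has dimension $\rho$. Let $u_1,\dots,u_N\in L$ be $\Q$-linearly independent modulo $C$, and let $v_i\in L^*$ satisfy $Dv_i=v_iDu_i$ for all $D\in\mathcal D$. Then $\td(L/C)\geq N+\rho$.
\end{fact}

Ax states that $\td(C(\bu,\bv)/C)\geq N+\rho_0$, where $\rho_0=\rank(Du_i)$. The form above follows because the span of $\mathcal D$ contains $\rho-\rho_0$ independent derivations that vanish on $C(\bu,\bv)$.

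By Proposition~\ref{nevanlinna}, $f$ has a zero. Hence some $\partial_if$ is not in $fR$, since otherwise all derivatives of $f$ would vanish there. The derivations
\[D_{ij}=(\partial_if)\partial_j-(\partial_jf)\partial_i\]
preserve $R_B$ and kill $f$. So they act on $L=\Frac(R_B/fR_B)$, where their span has dimension $n-1$. Let $C_f$ be their field of constants. Note that $\td(L/\C)=\dim B+n-1$.

\begin{prop}\label{luroth}
If $C_f\neq\C$, then $f$ is composite.
\end{prop}
\begin{proof}
Let $Y$ be the subspace of those elements of $B$ whose image lies in $C_f$, and let $k=\dim Y$. Fact~\ref{ax}, applied to a basis of $B$ modulo $Y$, gives $\td(C_f/\C)\leq k$. In particular $k\geq1$. The ring $S=\C[Y,e^Y]$ maps into $C_f$, so its image has transcendence degree at most $k$.

We claim that $\td(S/\C)\leq k+1$. The subring $S_0=\C[Y,e^{Y\cap B^-}]$ lies in $R_{B^-}$, which embeds in $L$ by Lemma~\ref{admissible}. The exponentials of a basis of $B$ modulo $B^-$ are algebraically independent over $R_{B^-}$, and in $L$ their transcendence degree over $R_{B^-}$ drops by exactly one. So it drops by at most one for any subset of them. Taking a basis that extends a basis of $Y$ modulo $Y\cap B^-$, we see that the transcendence degree of $S$ over $S_0$ drops by at most one in $L$. This proves the claim.

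Working upwards in height, choose a complement $Y'$ of $Y$ in $B$ such that the projection onto $Y$ does not increase height. Let $h$ be a nonzero element of $Y$ of least height. Then $h\in R_{Y'}$, so $h$ and the exponentials of a basis of $Y$ are $k+1$ algebraically independent elements of $S$. It follows that every element of $Y$ is algebraic over $\C(h,e^Y)$, and that $f$ divides a nonzero element of $\C[h][e^Y]$. Choose finitely generated groups $\Lambda$ and $\Lambda'$, spanning $Y$ and $Y'$, so large that this element lies in $\C[h][e^\Lambda]$, that $h\in\mO=R_{\Lambda'}$, and that $f$ and $Y$ lie in $\mO[e^\Lambda]$.

Let $E$ be the algebraic closure of $\C(h)$ in $\Frac(\mO)$. Any unit $ce^s$ of $\mO$ that lies in $E$ is constant. Indeed, its image in $L$ is algebraic over $C_f$, hence lies in $C_f$, and so $s\in Y\cap Y'=0$. By L\"uroth's theorem, $E$ is a rational function field in one variable. The integral closure of $\C[h]$ in $E$ lies in the normal ring $\mO$ and so has only constant units. It is therefore a polynomial ring $\C[h_0]$, and $E=\C(h_0)$. Moreover $E\cap\mO=\C[h_0]$, since by B\'ezout's identity the reduced denominator of an element of $E\cap\mO$ is a unit of $\mO$.

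The field $E(e^\Lambda)$ is algebraically closed in $\Frac(\mO)(e^\Lambda)$. Hence
\[Y\subseteq E(e^\Lambda)\cap\mO[e^\Lambda]=\C[h_0][e^\Lambda].\]
Write $s\in Y$ as $\sum_\lambda\beta_\lambda(h_0)e^\lambda$ with each $\beta_\lambda\neq0$. Each $\lambda$ that occurs is the projection of an exponent of $s$, so it is zero or has smaller height than $s$. By induction on height, every $s\in Y$ equals $P_s(h_0)$ for some $P_s\in\C[z]^E$.

Since $f$ is prime, it divides an irreducible element $\Phi=\sum\phi_\lambda(h_0)e^\lambda$ of the factorial ring $\C[h_0][e^\Lambda]$. At least two $\lambda$ occur. Otherwise $f$ would divide some $h_0-c$, and hence some $h-c'$, contrary to the admissibility of $B$. So $\Phi$ is irreducible in $E[e^\Lambda]$. It stays irreducible over $\Frac(\mO)$, which is a regular extension of $E$. Its coefficients generate the unit ideal of $\C[h_0]$, so it is irreducible in $\mO[e^\Lambda]$. Thus $f$ is a unit times $\Phi=P(h_0)$, where $P=\sum\phi_\lambda(z)\exp(P_\lambda(z))$. The $P_\lambda$ are distinct modulo constants, so $P$ is not a unit times a polynomial.
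\end{proof}

\begin{proof}[Proof of Theorem~\ref{complex}]
The $q$ with $q/f$ entire form an E-ideal containing $f$, and they vanish at the zeros of $f$. So it suffices to find a set $W$ of zeros of $f$ whose vanishing ideal is $(f)^E$. By Proposition~\ref{luroth}, $C_f=\C$.

Choose $b_0=1$ and $b_1,\dots,b_k\in B$ whose images form a basis of the $\C$-span of $1$ and $B$ in $L$. There are compositions $\theta_0,\dots,\theta_k$ of the $D_{ij}$, possibly empty, such that $\Delta=\det(\theta_lb_j)\notin fR$. To see this, suppose not. The vectors $\bar c\in L^{k+1}$ with $\sum_jc_j\theta b_j=0$ for all compositions $\theta$ then form a nonzero space, stable under the $D_{ij}$. A nonzero vector of minimal support, scaled to have an entry $1$, has its entries in $C_f=\C$. This contradicts the choice of the $b_j$.

Choose $i$ with $\partial_if\notin fR$. Proposition~\ref{nevanlinna} gives a zero $\ba$ of $f$ at which $\Delta\,\partial_if\neq0$. Let $W$ be a small connected neighbourhood of $\ba$ in the zero set of $f$. It is a manifold of dimension $n-1$ whose tangent spaces are spanned by the $D_{ij}$. Let $I$ be the E-ideal of elements of $R$ that vanish on $W$. It is prime. We check the hypothesis of Lemma~\ref{reduction} by induction on $\dim U$.

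First, no nonzero element of $U$ is constant on $W$. For $U=B$ this holds because $B$ is admissible and, as $\Delta(\ba)\neq0$, the $b_j$ are $\C$-linearly independent on $W$. If $U\neq B$, put $U_1=B+U^-$. Then $U_1\neq U$, since otherwise we would get $U=B+U^-=B+U^{--}=\dots=B$. If $s\in U$ takes the constant value $c$ on $W$, then $s-c\in I\cap R_{U_1}=fR_{U_1}$ by induction. So $s=0$ by admissibility.

Now the $D_{ij}$ act on the fraction field of $R_U/(I\cap R_U)$ with constants $\C$ and span of dimension $n-1$. By Fact~\ref{ax}, this field has transcendence degree at least $\dim U+n-1$. That is the transcendence degree of the domain $R_U/fR_U$, so $I\cap R_U=fR_U$. Lemma~\ref{reduction} gives $I=(f)^E$.
\end{proof}

\section{Several Equations}

On $G_N$ consider the forms $\omega_i=dv_i/v_i-du_i$. Call a smooth, irreducible, locally closed $V\subseteq G_N$ \emph{transverse} if $\omega_1,\dots,\omega_N$ are linearly independent in every cotangent space of $V$.

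\begin{lemma}\label{transverse}
Let $K$ be an ELA-field satisfying Axiom~\ref{EC}. If a transverse $V\subseteq G_N$ has an exponential point $(\ba,\exp(\ba))$ in a kernel-preserving extension, then it has one in $K$.
\end{lemma}
\begin{proof}
We induct on $N$, the case $N=0$ being trivial. For an integer matrix $(m_{ji})$ of rank $r$, the forms $\sum_im_{ji}\omega_i$ span an $r$-dimensional space. It lies in the span of the differentials of the functions $\sum_im_{ji}u_i$ and $\prod_iv_i^{m_{ji}}$. So the closure of $V$ is rotund. If it is also free, Lemma~\ref{dense} applies.

Otherwise, after a change of coordinates in $\mathrm{GL}_N(\Z)$, either $u_N$ or $v_N$ is constant on $V$. In both cases $a_N\in K$, because the kernel is preserved. Let $V'\subseteq V$ be defined by $u_N=a_N$ and $v_N=\exp(a_N)$. One of these equations holds on all of $V$, and the differential of the other is everywhere a nonzero multiple of $\omega_N$. So $V'$ is smooth, and its cotangent spaces are those of $V$ modulo $\omega_N$. The component of $V'$ through the given point is therefore transverse in $G_{N-1}$, and induction applies.
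\end{proof}

\begin{proof}[Proof of Theorem~\ref{systems}]
Assume Axiom~\ref{EC}, and let $\ba$ be a solution in a kernel-preserving extension. Multiply $q$ by an $r\times r$ Jacobian minor that is nonzero at $\ba$. It is then enough to solve $p_1=\dots=p_r=0$, $q\neq0$ in $K$.

Let $t_1,\dots,t_m$ be a decomposition of $\{p_1,\dots,p_r,q\}$. For $g\in K[\x,e^{\pm\bar t}]$ write $g=g^*(\x,e^{\bar t})$, with $g^*$ polynomial in $\x$ and Laurent in the other variables. In $G_{n+m}$, with coordinates $(\x,\bar w,\bar y,\bar z)$, consider the conditions
\[w_i=t_i^*(\x,\bar z),\qquad p_j^*(\x,\bar z)=0,\qquad q^*(\x,\bar z)\neq0.\]
Their exponential points correspond to the solutions that we want.

Consider the point that corresponds to $\ba$. Modulo the forms $\omega_i$, the ambient cotangent space has basis $d\x,d\bar w$. Since $t_i^*$ involves only $z_1,\dots,z_{i-1}$, the forms $d(w_i-t_i^*)$ are triangular in $d\bar w$. Modulo these as well, the chain rule gives $dp_j^*\equiv\sum_i(\partial p_j/\partial x_i)(\ba)\,dx_i$. So the $\omega_i$, the $d(w_i-t_i^*)$ and the $dp_j^*$ are linearly independent at this point. Their independence is an open condition defined over $K$. Hence the point lies on a transverse variety on which all the conditions hold, and Lemma~\ref{transverse} applies.

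Conversely, let $V\subseteq G_N$ be irreducible, free and rotund, with generic point $(\bu,\bv)$. Extend $\exp$ to $K+\sum\Q u_i$ by sending the $u_i/m$ to coherent systems of roots of the $v_i$. Since $V$ is free, this is well defined and adds no kernel elements. The free extension to a total E-field \cite[Section 2]{Kirby} adds none either.

Let $\mathcal D$ be the space of $K$-derivations of $K(V)$ that annihilate all the $\omega_i$. Let $\rho$ be its dimension and $C$ its field of constants. Let $k$ be the dimension of the space of rational combinations of the $u_i$ that lie in $C$. The corresponding monomials in $\bv$ also lie in $C$, so $\td(C/K)\geq k$ by rotundity. Fact~\ref{ax} gives $\td(K(V)/C)\geq N-k+\rho$. Thus $\rho\leq\dim V-N$, which means that the $\omega_i$ are independent at the generic point of $V$.

Let $r$ be the codimension of $V$. Choose regular functions $P_1,\dots,P_r,Q$ on $G_N$ such that $P_1=\dots=P_r=0$, $Q\neq0$ defines a nonempty open subset of $V$ on which the $dP_j$ are independent. At $(\bu,\bv)$ the $dP_j$ are then independent modulo the $\omega_i$. So $\bu$ solves the system of Theorem~\ref{systems} for $p_j=P_j(\x,e^{\x})$ and $q=Q(\x,e^{\x})$. A solution in $K$ gives an exponential point of $V$.
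\end{proof}

We end by showing that neither the rank condition nor the kernel condition can be omitted.

\begin{example}\label{sharp}
Let $K$ be Zilber's field, and consider the equations $e^x=x$ and $e^{x^2}=x+1$. The curve $\{(x,x^2,x,x+1)\}\subseteq G_2$ is free, so the construction above gives a solution in a kernel-preserving extension. There is none in $K$. For a solution $x$, the Schanuel property of $K$ makes $x$ and $x^2$ linearly dependent over $\Q$. Then $x=e^x$ is a nonzero rational number, which contradicts the same property.

Next let $\kappa$ generate the kernel of $K$. Then $\exp(x^2/\kappa)-1$ vanishes at every zero of $e^x-1$ in $K$. Extend $\exp$ to $K+\Q x\subseteq K(x)$ by making it trivial on $\Q x$, and take the free total extension. There $x$ is a nonsingular zero of $e^x-1$, and $\exp(x^2/\kappa)\neq1$. So Theorems~\ref{main}(b) and~\ref{systems} fail for arbitrary extensions, and Theorem~\ref{main}(a) fails for the reducible element $e^x-1$.
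\end{example}

\end{document}
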